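# Cascades of synchronisation transitions in delay-coupled small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inhibitory shortcuts added to a ring of delay-coupled nodes can destroy and restore zero-lag synchronisation, and a few such transitions have been found numerically. We prove that their number is unbounded and determine how it grows with the network size $N$. Just above a suitable minimum of the oscillation period as a function of the delay, the master stability function has a narrow unstable gap. In this regime the maximal number of transitions of the random network lies between $c(N/\log N)^{2/3}$ and $CN^{2/3}$. For dense networks the transition points are given in closed form. We verify the hypotheses analytically for Stuart-Landau oscillators and for type-I excitable (SNIPER) nodes in two parameter regimes.

## 1 Introduction

Networks of nonlinear elements with delayed interactions are standard models of neural systems. A common choice of topology is the small-world (SW) network, a regular ring with random shortcuts [1,2]. The stability of zero-lag synchronisation is decided by comparing the eigenvalues of the coupling matrix with the master stability function (MSF) [3], whose stable region approaches a disc for long delays [4].

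Inhibitory shortcuts push eigenvalues out of this disc, which causes a single desynchronisation transition [5]. Keane *et al.* [6] found numerically that for type-I excitable nodes the stable region splits at a critical delay $\tau_c$. Raising the probability $p$ of inhibition then produced two or three transitions in their examples, and Stuart-Landau oscillators behaved similarly.

Wille *et al.* [7] studied a deterministic network with inhibitory nodes and distributed delay. They observed several transitions, each caused by a different eigenvalue crossing a gap of the MSF. This is also the mechanism used below. Arbitrarily many stable intervals of an MSF were constructed in Ref. [8] for equilibria, using nodes of growing dimension. None of these works determines how many transitions a random network can undergo.

In this paper we answer that question for the ensemble of Ref. [6], with fixed two-dimensional nodes. Maximised over the coupling range $k$ and over delays just above $\tau_c$, the number of transitions is
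$$N^{2/3+o(1)}.$$
The exponent comes from a competition. The relevant ring eigenvalues are a distance of order $k/N$ apart, while the shortcuts make them fluctuate on the scale $(kN)^{-1/2}$. The two scales meet at $k=N^{1/3}$, where $N/k=N^{2/3}$ eigenvalues take part.

Section 2 introduces the model. Section 3 relates the MSF to the oscillation period, and Sec. 4 describes the gap near $\tau_c$. The bounds on the number of transitions are proved in Sec. 5. In Sec. 6 we verify their hypotheses for oscillatory and excitable nodes.

## 2 Model

We consider
$$\dot{\mathbf x}_i=\mathbf f(\mathbf x_i)+\sigma\sum_{j=1}^N G_{ij}\mathbf H\,[\mathbf x_j(t-\tau)-\mathbf x_i(t)] \tag{1}$$
with smooth $\mathbf f$. In the examples $\mathbf H$ is the identity and $\mathbf x$ is a complex variable $z$. Type-I excitability is described by the normal form of a saddle-node infinite period (SNIPER) bifurcation,
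$$\mathbf f(z)=(1-|z|^2)z+i\varepsilon z\,(b-\operatorname{Re}z). \tag{2}$$
For $0<b<1$ and any $\varepsilon>0$ the unit circle carries a saddle and a stable node. The parameter $\varepsilon$ is the ratio of the angular to the radial rate, and Ref. [6] uses $\varepsilon=1$. The Stuart-Landau oscillator is
$$\mathbf f(z)=(\lambda+i\omega-|z|^2)z. \tag{3}$$

Let $R$ be the adjacency matrix of the ring with $k$ neighbours on each side, where $4k\le N-1$, and put $\kappa=k/N$. The ring has $n=kN$ links, and $P=N(N-1-2k)/2\ge n$ pairs of nodes remain unlinked.

We draw a binomial number $M\sim\mathrm{Bin}(n,p)$ and place inhibitory links on $M$ distinct unlinked pairs, chosen uniformly. Let $B$ be their adjacency matrix, $D_B$ their degree matrix and $L=D_B-B$ their Laplacian. Normalising the row sums gives
$$G=D^{-1}(R-B),\qquad D=2k-D_B. \tag{4}$$
Scalars stand for multiples of the identity. The letters $c$ and $C$ denote positive constants independent of $N$, $k$, $p$ and $\tau$.

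## 3 Stability of synchronisation

The synchronous solution obeys $\dot{\mathbf x}_s=\mathbf f(\mathbf x_s)+\sigma\mathbf H[\mathbf x_s(t-\tau)-\mathbf x_s(t)]$. We assume that it is non-constant and has period $T$. A perturbation along an eigenvector of $G$ with eigenvalue $\nu$ satisfies
$$\delta\dot{\mathbf x}=[D\mathbf f(\mathbf x_s)-\sigma\mathbf H]\,\delta\mathbf x+\sigma\nu\mathbf H\,\delta\mathbf x(t-\tau). \tag{5}$$
The MSF $\Lambda(\nu,\tau)$ is the largest real part of the Floquet exponents of Eq. (5); see Ref. [9] for Floquet theory with delay. One eigenvalue $\nu=1$ of $G$ is longitudinal. The network is *synchronised* if $\Lambda<0$ at the other $N-1$, transversal, eigenvalues.

Let $f(p)$ be the probability that the network is not synchronised. Realisations with a zero row sum are counted as not synchronised. Reference [6] discards them instead. By Lemma 3 below, the difference is exponentially small for $k\ge N^{1/3}$ and $p$ bounded away from 1.

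Fix $0<\eta<1/2$. The *number of transitions* $J(N,k,\tau)$ is the largest $j$ for which there are
$$0\le p_0<\dots<p_j\le p_*$$
with $f(p_i)$ alternately $\le\eta$ and $\ge1-\eta$. Shallow dips of $f$ therefore do not count. Unless stated otherwise, $p_*=1/50$.

We assume that the orbit is stable within the synchronisation manifold:

**(P1)** At $\nu=1$ the trivial Floquet multiplier is algebraically simple, and all other multipliers lie inside the unit circle.

**Lemma 1.** *If (P1) holds at $\tau_0$, the orbit continues smoothly in $\tau$, and $\Lambda$ is upper semicontinuous. Near $(1,\tau_0)$ the function $\Lambda$ is smooth, with*
$$\Lambda(1,\tau)=0,\qquad \partial_\nu\Lambda(1,\tau)=\frac{T'(\tau)}{T(\tau)}. \tag{6}$$
*The regularity statements hold jointly with any parameter on which $\mathbf f$ depends smoothly.*

*Proof.* Write $\mathbf x_s(t)=X(\Omega t)$ with $X$ of period $2\pi$, and let $SU=U(\cdot-\Omega\tau)$. The orbit and a Floquet solution $e^{st}U(\Omega t)$ satisfy
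$$\Omega X'=\mathbf f(X)+\sigma\mathbf H(SX-X),\qquad \mathcal LU+sU+\sigma(1-\nu e^{-s\tau})\mathbf HSU=0, \tag{7}$$
where $\mathcal LU=\Omega U'-[D\mathbf f(X)-\sigma\mathbf H]U-\sigma\mathbf HSU$.

The operator $\mathcal L$ has index zero, and its kernel is spanned by $X'$. Let $Z$ span the adjoint kernel, and put $A=\langle Z,X'\rangle$ and $A_1=\sigma\langle Z,\mathbf HSX'\rangle$. Algebraic simplicity means $A+\tau A_1\ne0$. This is also the condition for the linearisations of Eqs. (7) in $(X,\Omega)$ and in $(U,s)$, each with one normalisation, to be invertible.

Both equations define $C^1$ maps from $C^{j+1}$ to $C^j$ for every $j$. The implicit function theorem applies in each of these spaces. Repeated differentiation then shows that $X$, $\Omega$ and the continuation $s(\nu,\tau)$ of the trivial exponent are smooth in all parameters.

Exponents with real part bounded below stay in a compact set modulo $i\Omega$, and their normalised eigenfunctions are precompact by the Arzelà-Ascoli theorem. A limit of exponents is therefore an exponent of the limiting problem. This gives upper semicontinuity. With (P1) and local uniqueness, it also shows that $s$ is real and equals $\Lambda$ near $(1,\tau_0)$.

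Finally, differentiate the first equation of (7) in $\tau$ and the second in $\nu$, and pair with $Z$:
$$(A+\tau A_1)\,\partial_\tau\Omega=-\Omega A_1,\qquad (A+\tau A_1)\,\partial_\nu s=A_1.$$
Hence $\partial_\nu s=-\partial_\tau\Omega/\Omega=T'/T$. ∎

Related links between stability and the slope of the period are known for a pair of theta neurons [10] and for delayed feedback control [11].

## 4 The critical delay time

In Ref. [6], the stable side of $\nu=1$ changes from right to left as $\tau$ increases through $\tau_c$. By Eq. (6), under (P1) such a change marks a minimum of the period.

Let $\mathcal I=[-2/5,\,6/5]$. We call $\tau_c$ a *pinch* if (P1) holds there together with

**(P2)** $T'(\tau_c)=0$, $\;T''(\tau_c)>0$ and $\partial_\nu^2\Lambda(1,\tau_c)<0$;

**(P3)** $\Lambda(\nu,\tau_c)<0$ for all $\nu\in\mathcal I\setminus\{1\}$.

**Lemma 2.** *For $\tau$ near a pinch, the set $\{\nu\in\mathcal I:\Lambda\ge0\}$ is the closed interval with endpoints $1$ and $1+g(\tau)$. Here $g$ is smooth and*
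$$g(\tau_c)=0,\qquad g'(\tau_c)=-\frac{2T''}{T\,\partial_\nu^2\Lambda}>0.$$
*Pinches persist under small changes of any parameter on which $\mathbf f$ depends smoothly.*

*Proof.* Near $(1,\tau_c)$ write $\Lambda=(\nu-1)h(\nu,\tau)$. Then $h(1,\tau)=T'/T$ and $\partial_\nu h(1,\tau_c)=\frac12\partial_\nu^2\Lambda<0$. So $h$ changes from positive to negative across a smooth curve $\nu=1+g(\tau)$ with the stated slope. Away from $\nu=1$, use (P3) and upper semicontinuity.

Under a perturbation, the simple zero of $T'$ persists, as do (P1) and the inequalities in (P2). At the new zero $\Lambda=\partial_\nu\Lambda=0$ at $\nu=1$, so concavity gives (P3) near $\nu=1$. Upper semicontinuity gives (P3) on the rest of $\mathcal I$. ∎

We call this interval the *gap*. The stable set on the real axis is thus disconnected on both sides of a pinch.

## 5 Implications for small-world networks

**Theorem 1.** *Let $\tau_c$ be a pinch. There are $\delta,c,C>0$ such that, for all large $N$,*
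$$c\Big(\frac N{\log N}\Big)^{2/3}\le\max_{k,\ \tau_c<\tau<\tau_c+\delta}J(N,k,\tau)\le CN^{2/3}. \tag{8}$$
*Moreover, for every $k$ with $C(N\log^2N)^{1/3}\le k\le cN$ there is a delay, with $\tau-\tau_c$ of order $k/N$, at which*
$$cN/k\le J\le CN/k.$$

### 5.1 Eigenvalue spectra

The eigenvectors of $R/2k$ are the Fourier vectors $\phi_l$, whose entries have modulus $N^{-1/2}$. With $x=\pi l/N$, the eigenvalues are
$$\rho_l=\frac1k\sum_{j=1}^k\cos2jx=\frac1{2k}\Big[\frac{\sin(2k+1)x}{\sin x}-1\Big]=\frac{\cos(k+1)x\,\sin kx}{k\sin x}.$$
For large $k$ and $0\le l<m\le N/2$ they satisfy
$$\rho_l-\rho_m\ge2\kappa^2(m^2-l^2),\quad 1-\rho_m\le20\kappa^2m^2\qquad\text{if }\kappa m\le\tfrac14, \tag{9}$$
$$-\tfrac13\le\rho_m\le\tfrac56,\quad|\rho_m|\le\frac1{2\kappa m}\qquad\text{if }\kappa m>\tfrac14. \tag{10}$$

To check these, use $2y/\pi\le\sin y\le y$ on $[0,\pi/2]$ in
$$\rho_l-\rho_m=\frac2k\sum_{j=1}^k\sin\frac{\pi j(m+l)}N\,\sin\frac{\pi j(m-l)}N.$$
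This gives Eq. (9), and also $1-\rho_m\ge\frac83\kappa^2m^2\ge\frac16$ for $\frac14<\kappa m\le\frac12$. The closed forms give $\rho_m\le1/(4\kappa m)$, which covers $\kappa m>\frac12$, and the bound on $|\rho_m|$. They also give $\rho_m\ge-[1+1/\sin\frac{\pi}{2k+1}]/2k$, which tends to $-1/\pi$.

In the *independent model*, each unlinked pair becomes inhibitory independently with probability $q=np/P=2pk/(N-1-2k)$.

**Lemma 3.** *Let $p\le p_*<u<1$. The probability of any event in the SW ensemble is at most $C$ times its probability in the independent model. In both, the event*
$$\mathcal A=\{\text{all inhibitory degrees are at most }2ku\}$$
*fails with probability at most $CNe^{-ck}$.*

*Proof.* Given the number $m$ of inhibitory links, the two models agree. Put $\bar m=np=Pq$. When $m$ increases by one, the ratio of the $\mathrm{Bin}(n,p)$ and $\mathrm{Bin}(P,q)$ weights is multiplied by
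$$\frac{(n-m)/(n-\bar m)}{(P-m)/(P-\bar m)}.$$
Since $n\le P$, the ratio is largest at $m=\lceil\bar m\rceil$. There both weights are of order $\min(\bar m,\bar m^{-1/2})$ by Stirling's formula. In the independent model the degrees are binomial with mean $2kp$, so Chernoff's bound gives the last claim. ∎

On $\mathcal A$ we have $D\ge2k(1-u)$ and $\|B\|\le2ku$. The eigenvalues of $G$ are then the stationary values of $v^T(R-B)v/v^TDv$. They are real, and for large $k$
$$-\frac{1/3+u}{1-u}\le\nu\le\frac{1+u}{1-u}. \tag{11}$$
With $p_*=1/50$ we take $u=1/25$, so that the spectrum lies in the interior of $\mathcal I$.

The norm of the random part of $G$ is far too large to resolve the spacing $k/N$ when $k$ is near $N^{1/3}$. We therefore sum the effect of the shortcuts to all orders, setting
$$\Gamma=(1-L/2k)^{-1}\ \text{ on }\mathcal A,\qquad\Gamma=0\ \text{ otherwise}.$$
In the independent model, $\bar\Gamma=\mathbb E\Gamma$ is a positive definite symmetric circulant matrix. Its eigenvalues $\gamma_l(p)$ are continuous in $p$, with $\gamma_l(0)=1$. Put $Y=\Gamma-\bar\Gamma$.

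**Lemma 4.** *Let $N$ be large, $N^{1/3}\le k\le N/10$ and $p\le1/50$. There is a number $\gamma\ge1+p-o(1)$ such that, uniformly in $p$ and in $l,m\not\equiv0 \pmod N$,*
$$|\gamma_l-\gamma|\le27p\kappa,\qquad\mathbb E|\langle\phi_l,Y\phi_m\rangle|^2\le\frac C{kN}. \tag{12}$$

*Proof.* As an auxiliary device, let each ring pair also enter $L$ independently with probability $q'\in[0,q]$. The mean degree is at most $3pk$, so all degrees are at most $2ku-1$ except with probability $Ne^{-ck}$.

On $\mathcal A$, the absolute row sums of $L/2k$ are at most $2u$. Hence $\Gamma$ has norm at most 2, both for the Euclidean norm and for the maximum norm. In particular, the entries of $\Gamma\phi_l$ have modulus at most $2N^{-1/2}$.

Switching on a link $\{i,j\}$ adds $ww^T$ to $L$, where $w=e_i-e_j$. If the configurations without and with this link both lie in $\mathcal A$, the resolvent identity gives $\Gamma^1-\Gamma^0=\Gamma^1ww^T\Gamma^0/2k$. Thus
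$$|\langle\phi_l,(\Gamma^1-\Gamma^0)\phi_m\rangle|\le\frac{(4N^{-1/2})^2}{2k}=\frac8{kN}. \tag{13}$$
In the remaining, exponentially unlikely, case the left side is at most 4.

The Efron-Stein inequality [12] bounds the variance of a function of independent Bernoulli$(q)$ variables by $q$ times the sum of its mean squared increments. For $q'=0$ there are $P$ variables and $qP\le kN$. This gives the second bound in Eq. (12).

The derivative of $\mathbb E\langle\phi_l,\Gamma\phi_l\rangle$ with respect to $q'$ is the sum of the mean increments over the $kN$ ring pairs. By Eq. (13) its modulus is at most 9. At $q'=q$ the law is invariant under all permutations of the nodes, so $\mathbb E\Gamma$ acts as a scalar $\gamma$ on $\mathbf 1^\perp$, the complement of the constant vector. Therefore $|\gamma_l-\gamma|\le9q\le27p\kappa$.

Finally, $\Gamma\ge1+L/2k$ on $\mathcal A$. This gives $\gamma\ge1+qN/2k-o(1)\ge1+p-o(1)$. ∎

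### 5.2 A cascade of transitions

**Proposition 1.** *Put $a=10^{-5}$. Let $N$ be large, $k\ge N^{1/3}$ and $\kappa\le a/4$. Let $\tau$ be as in Lemma 2, with $0<|g|\le a\kappa/8$. For the integers $l\in[a/\kappa,\,2a/\kappa]$ there are probabilities in $[0,1/50]$, ordered as $p_l^-<p_l^+<p_{l+1}^-$, such that*
$$\max\{1-f(p_l^-),\,f(p_l^+)\}\le C\Big(\frac1{g^2kN}+\frac{N\log^2N}{k^3}\Big). \tag{14}$$

*Proof.* By Lemma 3 we may work in the independent model and on $\mathcal A$.

*Step 1: reduction to $\Gamma$.* Put $K=R-2k+L$. Then
$$G-1=D^{-1}K,\qquad \frac{R\Gamma}{2k}-1=K(D+B)^{-1}.$$
The eigenvalues of these matrices are the stationary values of $v^TKv/v^TDv$ and of $v^TKv/v^T(D+B)v$. The ratio of the denominators lies in $[23/24,\,25/24]$. By the min-max principle, as in Ostrowski's theorem [13], the ordered eigenvalues $\nu_j$ of $G$ and $\tilde\mu_j$ of $R\Gamma/2k$ satisfy
$$\nu_j-1=c_j(\tilde\mu_j-1),\qquad\tfrac{23}{24}\le c_j\le\tfrac{25}{24}. \tag{15}$$
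The constant vector contributes an eigenvalue 1 to each list. We remove it and regard $R$, $\Gamma$ and $\bar\Gamma$ as acting on $\mathbf 1^\perp$.

*Step 2: the averaged spectrum.* The eigenvalues of $R\bar\Gamma/2k$ are $\mu_m=\gamma_m\rho_m$, with $\mu_{-m}=\mu_m$. Let $p\le\bar p=100a^2$, so that $54p\kappa\le a\kappa/2$. Since $\gamma\ge3/4$ and $\kappa l\ge a$, Eqs. (9), (10) and (12) give, for $1\le m\le N/2$ and $m\ne l$,
$$\operatorname{sgn}(m-l)\,(\mu_l-\mu_m)\ge\begin{cases}a\kappa|m-l|,&\kappa m\le1/4,\\ 1/10,&\kappa m>1/4.\end{cases} \tag{16}$$
The same equations give $\mu_l(0)\le1-2a^2$ and
$$\mu_l(\bar p)\ge\big(1+\bar p-27\bar p\kappa-o(1)\big)(1-80a^2)\ge1+10a^2.$$

Let $p_l^-$ be the first $p$ at which $\mu_l=1+g/2$, and $p_l^+$ the first at which $\mu_l=1+a\kappa/2$. Then $p_l^-<p_l^+$. For $p\le p_l^+$, Eq. (16) gives $\mu_{l+1}\le1-a\kappa/2$, so $p_l^+<p_{l+1}^-$.

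At $p_l^-$ we use the two test values $y=1+g/4$ and $y=1+3g/4$. Exactly two averaged eigenvalues, $\mu_{\pm l}$, lie between them. At $p_l^+$ we use $y=1\pm a\kappa/4$, and none lies between them. In all four cases $|g|/4\le|y-\mu_l|\le3a\kappa/4$. By Eqs. (10) and (16), the numbers $F_m=\rho_m/(y-\mu_m)$ therefore satisfy
$$\sum_{m\not\equiv0}|F_m|\le\frac C{|g|}+\frac C\kappa\sum_{j=1}^N\frac1j\le C\Big(\frac1{|g|}+\frac{\log N}\kappa\Big). \tag{17}$$

*Step 3: fluctuations.* Let $F$ be diagonal in the Fourier basis with entries $F_m$. For $0\le t\le1$ the matrix $\Gamma_t=\bar\Gamma+tY$ is positive definite, so $R\Gamma_t/2k$ has real eigenvalues that vary continuously with $t$. We use the Birman-Schwinger factorisation
$$y-\frac{R\Gamma_t}{2k}=\Big(y-\frac{R\bar\Gamma}{2k}\Big)(1-tFY).$$
The spectral radius of $FY$ is at most the Frobenius norm of $W=|F|^{1/2}Y|F|^{1/2}$. Hence no eigenvalue crosses $y$ if $\|W\|_{\rm F}<1$. By Eq. (12),
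$$\mathbb E\|W\|_{\rm F}^2=\sum_{m,m'}|F_m||F_{m'}|\,\mathbb E|\langle\phi_m,Y\phi_{m'}\rangle|^2\le\frac C{kN}\Big(\sum_m|F_m|\Big)^2.$$
Apply Markov's inequality and Eq. (17). Except with the probability in Eq. (14), the number of $\tilde\mu_j$ between the two test values equals the number of averaged eigenvalues there.

*Step 4: stability.* At $p_l^-$, Eq. (15) now places a transversal eigenvalue inside the gap. At $p_l^+$, it shows that all transversal eigenvalues satisfy $|\nu_j-1|\ge\frac{23}{24}\cdot\frac{a\kappa}4>|g|$. They also lie in $\mathcal I$ by Eq. (11), so the network is synchronised. ∎

### 5.3 An upper bound

Let $V$ be the total variation of $f$ on $[0,p_*]$. Then $J\le V/(1-2\eta)$. In the next statement $p_*<u<1$ are arbitrary.

**Proposition 2.**

*(a) For any node dynamics, $V\le\frac\pi2\sqrt{kN}$.*

*(b) Suppose that the set $\{\Lambda<0\}$ has at most $m_0$ boundary points in the interval (11), all of modulus at least 1. Then $V\le C(m_0+1)N/k$ for large $N$ and $k\ge N^{1/3}$.*

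*Proof.* (a) We have $f(p)=\mathbb Ef_M$, where $f_m\in[0,1]$ is the probability of desynchronisation given $m$ inhibitory links and does not depend on $p$. Hence
$$|f'(p)|=\frac{|\operatorname{Cov}(f_M,M)|}{p(1-p)}\le\frac12\sqrt{\frac n{p(1-p)}}.$$
Integrating over $[0,1]$ proves (a).

(b) Order the unlinked pairs at random, and let $M(p)$ count how many of $n$ independent uniform variables on $[0,1]$ are at most $p$. Make the first $M(p)$ pairs inhibitory. This realises all the ensembles as one growing network. Then $V$ is at most the expected number of changes of stability along this process.

Suppose that $\mathcal A$ holds at $p_*$, and hence at all smaller $p$. The numbers of eigenvalues of $G$ above, at and below $y$ are given by the inertia of $R-B-yD$. Adding the link $\{i,j\}$ adds the block
$$\begin{pmatrix}y&-1\\-1&y\end{pmatrix}$$
to this matrix. The block is positive semidefinite for $y\ge1$ and negative semidefinite for $y\le-1$. So for $|y|\ge1$ the number of eigenvalues beyond $y$ never decreases, whether or not equality is included. For signed Laplacians, the case $y=1$ is familiar from Ref. [14].

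Each of these counts is at most
$$\sum_j\nu_j^2=\operatorname{tr}G^2\le\frac{N\cdot2k(1+u)}{4k^2(1-u)^2}\le\frac{CN}k.$$
Stability can change only when a count at a boundary point changes. There are thus at most $Cm_0N/k$ changes.

If $\mathcal A$ fails, there are at most $n$ changes. This contributes at most $CkN^2e^{-ck}\le C$ to the expectation. ∎

*Proof of Theorem 1.* For $\tau$ slightly above $\tau_c$, the boundary points in $\mathcal I$ are $1$ and $1+g>1$. Use Proposition 2(a) for $k\le N^{1/3}$ and Proposition 2(b) otherwise. This gives both upper bounds.

For $\kappa\le c$, Lemma 2 provides a delay with $g=a\kappa/8$, and $\tau-\tau_c$ is of order $\kappa$. The right side of Eq. (14) is then at most $CN\log^2N/k^3$. This is below $\eta$ once $k$ exceeds a large multiple of $(N\log^2N)^{1/3}$. There are at least $a/\kappa-1$ admissible values of $l$, so $J\ge aN/k$. Taking the smallest admissible $k$ gives the lower bound in Eq. (8). ∎

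### 5.4 Transition points in dense networks

The constants above are not optimised. When $k/N$ is fixed, averaging the adjacency matrix, as in mean-field treatments of SW spectra [15], gives the transition points explicitly.

**Proposition 3.** *Let $k/N\to\kappa\in(0,1/4)$ and fix $p<1$. The set of transversal eigenvalues converges in probability, in Hausdorff distance, to $\{0\}\cup\{Q(p)s_l:l\ge1\}$, where*
$$s_l=\frac{\sin2\pi\kappa l}{2\pi\kappa l},\qquad Q(p)=\frac{(1-p)^{-1}-2\kappa}{1-2\kappa}.$$

*Proof.* In the independent model $\mathbb E\operatorname{tr}(B-\mathbb EB)^4=O(N^3)$, so $\|B-\mathbb EB\|=o(N)$ in probability. By Chernoff's bound, all inhibitory degrees are $2kp+o(N)$ with probability tending to one.

Thus $D^{-1/2}(R-B)D^{-1/2}$ differs by $o(1)$ in norm from $(R-\mathbb EB)/[2k(1-p)]$. The transversal eigenvalues of the latter are $[(1+q)\rho_l+q/2k]/(1-p)$. The claim follows from Weyl's inequality, $\rho_l\to s_l$, Eq. (10) and Lemma 3. ∎

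Near a pinch and for $p\le1/50$, it follows that $f(p)\to1$ inside the windows with endpoints
$$p=1-\Big[2\kappa+(1-2\kappa)\frac y{s_l}\Big]^{-1},\qquad y\in\{1,\,1+g\},\quad s_l>0, \tag{18}$$
and that $f(p)\to0$ outside their closures. For example, let $\kappa=1/100$ and let $g>0$ be sufficiently small. Since $s_6<1/Q(1/50)<s_5$, there are five windows, and hence ten transitions.

In the variable $\log Q$ every window has length $|\log(1+g)|$, and $\log Q$ is bounded uniformly in $\kappa$. So the limiting pattern has at most $C/|g|$ transitions.

Conversely, take $\kappa=50|g|$ and $1/100\le\kappa l\le1/50$. For small $|g|$ these windows lie in $(0,1/50)$. By Eq. (9), $\log(s_l/s_{l+1})\ge\kappa/25=2|g|$, so they are separated from their neighbours. The largest number of transitions in the dense limit therefore **diverges as $|\tau-\tau_c|^{-1}$** on both sides of the pinch.

## 6 Stuart-Landau oscillators and type-I excitable nodes

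It remains to show that pinches occur. Put $\theta_c=3\pi/2$ for $\sigma>0$ and $\theta_c=\pi/2$ for $\sigma<0$.

**Theorem 2.** *Let $\mathbf H$ be the identity. A pinch exists, and Theorem 1 applies, in each of the following cases.*

*(i) Stuart-Landau nodes (3) with $\omega\ge0$, $\sigma\neq0$ and*
$$\lambda-\sigma\ge\frac{2\sigma^2\tau_c}\pi,\qquad\text{where }\ \tau_c=\frac{\theta_c}{\omega+|\sigma|}. \tag{19}$$

*(ii) SNIPER nodes (2) with any $b$, with $0<\sigma\le1/4$, and with all sufficiently small $\varepsilon>0$.*

*(iii) SNIPER nodes (2) with $\varepsilon=1$, any $b$, and all sufficiently large negative $\sigma$.*

*Proof.* (i) We use the rotating waves $z=re^{i\Omega t}$ and their characteristic equation, as in Ref. [16]. With $\theta=\Omega\tau$,
$$r^2=\lambda+\sigma(\cos\theta-1),\qquad\Omega=\omega-\sigma\sin\theta.$$
A perturbation $re^{i\Omega t}\xi$ obeys $\dot\xi=-2r^2\operatorname{Re}\xi+\sigma e^{-i\theta}[\nu\xi(t-\tau)-\xi]$. The Floquet exponents are therefore the roots of
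$$s^2+2r^2s+2(s+r^2)w\cos\theta+w^2=0,\qquad w=\sigma(1-\nu e^{-s\tau}).$$

At $\tau_c$ there is a wave with $\theta=\theta_c$, $\Omega=\omega+|\sigma|$ and $r^2=\lambda-\sigma$. Along its branch $T'/T=\sigma\cos\theta/(1+\sigma\tau\cos\theta)$. Hence $T'(\tau_c)=0$ and $T''(\tau_c)/T=|\sigma|\Omega>0$. At $\tau=\tau_c$ the characteristic equation reduces to
$$s^2+2r^2s+\sigma^2(1-\nu e^{-s\tau})^2=0. \tag{20}$$

Keep $r$ fixed in Eq. (20) and let $\tau$ run from $0$ to $\tau_c$. Suppose that $s=iv$ with $v>0$ is a root. The imaginary part of Eq. (20) gives
$$r^2=\sigma^2\tau\,\psi(v\tau),\qquad\psi(x)=\nu(\nu\cos x-1)\frac{\sin x}x.$$
For $\nu\in\mathcal I$ there are three cases:

- If $\nu\le0$, then $\psi\le|\nu|(1+|\nu|)\le0.56$.
- If $\nu\ge0$ and $x\le\pi$, then $\psi\le\max\{0,\nu(\nu-1)\}\le0.24$.
- If $\nu\ge0$ and $x>\pi$, then $\psi\le\nu(1+\nu/2)/\pi\le1.92/\pi$.

In each case $\psi<2/\pi$, which contradicts Eq. (19). Furthermore, $s=0$ is a root only for $\nu=1$, and it is then simple for every $\tau$.

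Roots with $\operatorname{Re}s\ge0$ are uniformly bounded, so none can enter the right half-plane as $\tau$ varies. At $\tau=0$ all non-zero roots have negative real part. This proves (P1) and (P3). Expanding Eq. (20) gives $\Lambda=-\sigma^2(\nu-1)^2/(2r^2)+O(|\nu-1|^3)$, which completes (P2).

(ii) At $\varepsilon=0$, Eq. (2) is Eq. (3) with $\lambda=1$ and $\omega=0$. Condition (19) becomes $1-\sigma\ge3\sigma$. The pinch persists for small $\varepsilon$ by Lemma 2.

(iii) Put $\zeta=|\sigma|^{-1/2}$, write $z=u/\zeta$, and measure time in units of $1/|\sigma|$. Equation (1) then has coupling strength $-1$ and local dynamics
$$-|u|^2u+\zeta^2(1+ib)u-i\zeta u\operatorname{Re}u.$$
At $\zeta=0$ this is Eq. (3) with $\lambda=\omega=0$. Here $\tau_c=\pi/2$, and Eq. (19) holds with equality. Lemma 2 gives a pinch for small $\zeta$, and the rescaling preserves (P1)–(P3). ∎

Case (i) includes the Stuart-Landau parameters of Ref. [6], namely $\lambda=0.1$, $\omega=1$ and $\sigma=0.08$. Indeed, Eq. (19) reads $0.02\ge0.0192/1.08$, and $\tau_c=3\pi/2.16\approx4.36$. Moving the delay from the value $3\pi/2$ used there towards $\tau_c$ thus yields arbitrarily many transitions in suitable networks.

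Cases (ii) and (iii) include the excitable value $b=0.95$. In case (ii) with $0<b<1$, the rest state also remains stable within the synchronisation manifold. Its characteristic roots solve $s=s_0+\sigma(e^{-s\tau}-1)$ with $s_0=-2$ or $s_0=-\varepsilon\sqrt{1-b^2}$, which excludes $\operatorname{Re}s\ge0$. As in Ref. [6], the oscillation is induced by the delay and coexists with rest.

## 7 Conclusion

We have shown that inhibitory shortcuts can switch the synchronisation of a small-world network off and on arbitrarily often. The cascade arises near a minimum of the oscillation period, where a gap of the MSF closes. Just above such a pinch, the maximal number of transitions grows as $N^{2/3}$ up to a factor $(\log N)^{2/3}$. Proposition 2 shows that no node dynamics can exceed this order, on any range $p\le p_*<1$, if its stable set contains $[-1,1)$ and has finitely many boundary points on the real axis.

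Three questions remain open. We have not removed the logarithm in Eq. (8). The finite-$N$ upper bound of order $N^{2/3}$ is not proved for $\tau<\tau_c$, where the gap lies below $\nu=1$. Finally, we have not verified (P1)–(P3) at the SNIPER parameters $\varepsilon=1$, $b=0.95$, $\sigma=0.3$ of Ref. [6], so at that point Theorem 1 is conditional on those three properties.
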